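\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calX{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\title{Short proofs for affine spaces of alternating matrices with constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field, and $r=2s\leq n$. For $\F$ large enough, de Seguins Pazzis
found the greatest dimension of an affine space of $n$-by-$n$ alternating matrices
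of rank $r$, or of rank at least $r$, and he described the largest spaces of
constant rank when $n\geq r+3$. We give short, self-contained proofs of these
theorems. The central bound comes from an induction that removes one dimension at
a time, and it holds over every field. The description of the largest spaces no
longer depends on the classification of trivial spectrum spaces. For constant rank
we only need $|\F|\geq s+2$, and we show that the dimension formula fails for
$n=r+2$ over every smaller field.
\end{abstract}

\section{Introduction}

Let $\F$ be a field of any characteristic, $V$ be an $n$-dimensional vector space
over $\F$, and $r=2s$ be an even integer with $0\leq r\leq n$. We write
$\calA^2(V)$ for the space of alternating bilinear forms on $V$, and $\Mata_n(\F)$
for the space of alternating $n$-by-$n$ matrices. Affine subspaces are non-empty
by convention. We are interested in two numbers:
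\begin{enumerate}[(1)]
\item the greatest dimension $d_r^{\geq}(V)$ of an affine subspace of $\calA^2(V)$
whose elements all have rank at least $r$;
\item the greatest dimension $d_r^{=}(V)$ of an affine subspace of $\calA^2(V)$
whose elements all have rank $r$.
\end{enumerate}
Rubei \cite{Rubei} computed the second one over the reals. De Seguins Pazzis
\cite{dSPalt} then computed both over all large enough fields, and left the small
fields open. His recent classification for $n=r$ \cite{dSPsymplectic} starts from
the bound of \cite{dSPalt}, with the same restriction on $\F$. We shall prove the
theorems of \cite{dSPalt} in the following form.

\begin{theo}\label{theo:min}
Over every field, $d_r^{\geq}(V)=\dbinom{n}{2}-s^2$.
\end{theo}

\begin{theo}\label{theo:const}
If $|\F|\geq s+2$, then
$$d_r^{=}(V)=\begin{cases}
s(n-s-1) & \text{if $n\neq r+1$,}\\
s(s+1) & \text{if $n=r+1$.}
\end{cases}$$
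\end{theo}

Theorem \ref{theo:min} is theorem 4 of \cite{dSPalt} with the cardinality
assumption removed. For $n=r$, it says that the largest affine spaces of symplectic
forms have dimension $s(s-1)$, which is theorem 3 there. It also contains theorem 2
there, which gives the bound $s(s-1)$ for a linear space of $\omega$-alternating
endomorphisms $u$ with \textbf{trivial spectrum} (no non-zero eigenvalue in $\F$),
where $\omega$ is symplectic of rank $2s$. Indeed, the forms
$(x,y)\mapsto\omega(x,y-u(y))$ make up an affine space of symplectic forms with the
same dimension. Theorem \ref{theo:const} is theorem 5 of \cite{dSPalt}, where
$|\F|\geq\max(r-1,s+2)$ is assumed.

We recall from \cite{dSPalt} why these dimensions are attained. Take an affine
space $\calM\subseteq\GL_s(\F)$ of dimension $\binom s2$, such as the upper
unitriangular matrices, and put
$$\widetilde{\calM}^{(n)}:=\left\{\begin{bmatrix}
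A & B & C\\ -B^T & 0 & 0\\ -C^T & 0 & 0
\end{bmatrix} \;\middle|\; A\in\Mata_s(\F),\ B\in\calM,\
C\in\Mat_{s,n-r}(\F)\right\}.$$
This space has constant rank $r$ and dimension $s(n-s-1)$. Next, the matrices of
$\Mata_n(\F)$ whose upper-left $r$-by-$r$ block lies in $\widetilde{\calM}^{(r)}$
have rank at least $r$ and form a space of codimension $s^2$. When $n=r+1$, that
space has constant rank $r$ and dimension $s(s+1)$. Thus only the upper bounds are
at stake.

The last result is theorem 6 of \cite{dSPalt}, again without the assumption
$|\F|\geq r-1$.

\begin{theo}\label{theo:max}
Assume that $s>0$, $n\geq r+3$ and $|\F|\geq s+2$. Every affine subspace $\calS$ of
$\calA^2(V)$ with constant rank $r$ and dimension $s(n-s-1)$ is represented in some
basis by $\widetilde{\calM}^{(n)}$, for an affine space $\calM\subseteq\GL_s(\F)$
of dimension $\binom s2$. The space $\calS$ determines $\calM$ up to equivalence,
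that is, up to replacing $\calM$ with $P\calM Q$ where $P,Q\in\GL_s(\F)$.
\end{theo}

There are two main simplifications. The first concerns Theorem \ref{theo:min}, on
which the other two rest. In \cite{dSPalt}, one converts symplectic forms into
endomorphisms, bounds trivial spectrum spaces by means of the Flanders--Atkinson
lemma and an orthogonal splitting, and then reaches $n>r$ by a second induction and
a block decomposition. Here we note that, for \emph{any} space of alternating
forms, one can either factor out a line and keep the codimension, or restrict to a
hyperplane and keep the dimension (Lemma \ref{lemma:alternative}). Theorem
\ref{theo:min} follows in a few lines, for all $n$ and $r$ at once. To derive
Theorem \ref{theo:const} from it, we keep the strategy of \cite{Rubei,dSPalt} in a
condensed form.

The second simplification concerns Theorem \ref{theo:max}. Its proof in
\cite{dSPalt} quotes the main theorem of \cite{dSPrankbelow}, which relies on the
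difficult classification of the largest trivial spectrum spaces
\cite{dSPnonsingular}; according to \cite{dSPrect}, no other proof of that theorem
was known. We prove the required special case directly (Lemma \ref{lemma:rect}),
and we read the uniqueness of $\calM$ off the radicals of the forms. As a result,
nothing is used below beyond basic linear algebra and the existence of the
Pfaffian.

\section{Technical lemmas}

For $u\in\calA^2(V)$ and $x\in V$, we write $ux$ for the linear form $u(x,-)$. It
belongs to $x^\circ:=\{f\in V^* : f(x)=0\}$. For a linear subspace $S$ of
$\calA^2(V)$, we put $Sx:=\{ux\mid u\in S\}$. The first lemma is all that Theorem
\ref{theo:min} requires.

\begin{lemma}\label{lemma:alternative}
Let $S$ be a linear subspace of $\calA^2(V)$, with $V\neq\{0\}$. Then at least one
of the following holds:
\begin{enumerate}[(a)]
\item $Sx=x^\circ$ for some non-zero $x\in V$;
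\item the restriction map $S\to\calA^2(H)$ is injective for some linear hyperplane
$H$ of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (b) fails, so that $n\geq2$. For each non-zero $f\in V^*$, pick a
non-zero $u_f\in S$ that vanishes on $\Ker f\times\Ker f$. Then $z\mapsto u_fz$
maps $\Ker f$ into $\F f$. It maps it \emph{onto} $\F f$, because an alternating
form whose radical includes a hyperplane is zero.

Suppose that $\F$ is finite. A proper subspace of a finite vector space contains
fewer than half of the non-zero vectors. Consider the pairs $(x,f)$ with $x\neq0$,
$f\neq0$ and $f(x)=0$. For each fixed $f$, more than half of them satisfy
$u_fx\neq0$, and hence $f\in Sx$. So, for some fixed $x$, more than half of them
satisfy $f\in Sx$. Then $Sx$ cannot be a proper subspace of $x^\circ$.

Suppose that $\F$ is infinite. Choose $x\neq0$ with $\dim Sx$ maximal, and a basis
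$(u_1x,\dots,u_dx)$ of $Sx$, with $u_i\in S$. Assume that some $f\in x^\circ$ is
outside $Sx$. Then $u_fx=0$, while $u_fz=f$ for some $z$. Hence, for $t\neq0$, the
space $S(x+tz)$ contains
$$f,\quad u_1(x+tz),\quad\dots,\quad u_d(x+tz).$$
These $d+1$ forms are independent for $t=0$, and hence for all but finitely many
$t$ (consider a minor). This contradicts the choice of $x$.
\end{proof}

The perturbation in the last paragraph is the classical one of Flanders
\cite{Flanders}, and maximizing $\dim Sx$ is an idea from \cite{dSPalt}. The
hyperplanes in (b) are analogues of the adapted vectors of \cite{dSPgivenrank}; see
also \cite{dSPsym} for inductions by restriction to a hyperplane. Counting replaces
genericity over finite fields in a similar way in \cite{MeshulamSemrl}.

The next lemma is a case of the Flanders--Atkinson identities
\cite{Flanders,Atkinson}. We prove it by the standard Schur complement argument,
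using the Pfaffian to halve the degree as in corollary 9 of \cite{dSPalt}.

\begin{lemma}\label{lemma:schur}
Assume that $|\F|\geq s+2$. Let $K,A\in\Mata_r(\F)$ with $K$ invertible, let
$B\in\Mat_{r,p}(\F)$ and $D\in\Mata_p(\F)$, and set $X:=K^{-1}B$. If
$$N(t):=\begin{bmatrix}K+tA & tB\\ -tB^T & tD\end{bmatrix}$$
has rank at most $r$ for all $t\in\F$, then $D=0$ and $X^TKX=X^TAX=0$.
\end{lemma}

\begin{proof}
View $t$ as an indeterminate. Then $K+tA$ is invertible over $\F[[t]]$, and its
Schur complement in $N(t)$ is the alternating matrix
$$\Sigma=tD+t^2B^T(K+tA)^{-1}B=tD-t^2X^TKX+t^3X^TAX-\cdots.$$
For $i<j$, take the principal submatrix of $N(t)$ with indices
$1,\dots,r,r+i,r+j$. Its Pfaffian has degree at most $s+1$ and vanishes on $\F$, so
it is zero. Its determinant is $\det(K+tA)\,\Sigma_{i,j}^2$. Hence $\Sigma=0$.
\end{proof}

The last lemma is needed only for Theorem \ref{theo:max}. It is the existence
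statement of theorem 3 of \cite{dSPrankbelow} in the case of full rank. On the way,
we recover the codimension bound of \cite{Quinlan,dSPgivenrank} in that case. The
dual viewpoint, through rank one tensors, is that of Quinlan \cite{Quinlan}.

\begin{lemma}\label{lemma:rect}
Assume that $|\F|>2$. Let $U$ and $Y$ be finite-dimensional vector spaces, with
$\dim U=s>0$. Let $\calT$ be an affine space of bilinear forms on $U\times Y$, all
of rank $s$, with $\codim\calT\leq\binom{s+1}{2}$. Then there are an
$s$-dimensional subspace $Y_0$ of $Y$ and a $\binom s2$-dimensional affine space
$\calM$ of non-degenerate forms on $U\times Y_0$ such that
$\calT=\{b : b|_{U\times Y_0}\in\calM\}$.
\end{lemma}

\begin{proof}
For each non-zero $x\in U$, the affine subspace $\{b(x,-)\mid b\in\calT\}$ of $Y^*$
misses $0$. So we can fix $x'\in Y$ such that every $b\in\calT$ satisfies
\begin{equation}\label{eq:partner}
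b(x,x')=1.
\end{equation}
For a subspace $H$ of $U$, put
$W_H:=\Vect\{x\otimes x'\mid x\in H\setminus\{0\}\}$. Thus $\dim W_U$ is the rank of
the system of equations \eqref{eq:partner}, and $\dim W_U\leq\codim\calT$.

Fix $b_0\in\calT$, and choose non-zero vectors $x_1,\dots,x_s$ of $U$ successively,
so that $b_0(x_k,x_i')=0$ for all $i<k$. The matrix $(b_0(x_k,x_i'))_{k,i}$ is
unitriangular. Hence $(x_1,\dots,x_s)$ is a basis of $U$, and
$Y_0:=\Vect(x_1',\dots,x_s')$ has dimension $s$. Take any $f\in U^*$ that vanishes
at no $x_i$. The map $f\otimes\id:W_U\to Y$ is zero on $W_{\Ker f}$, and its range
$Y_f:=\Vect\{x'\mid f(x)\neq0\}$ includes $Y_0$. Therefore
\begin{equation}\label{eq:step}
\dim W_U\geq\dim W_{\Ker f}+\dim Y_f\geq\dim W_{\Ker f}+s.
\end{equation}
Repeating this argument in $\Ker f$, and so on, we get
$\dim W_{\Ker f}\geq(s-1)+\cdots+1$. Hence
$\dim W_U\geq\binom{s+1}{2}\geq\codim\calT$, and all these inequalities are
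equalities. So the equations \eqref{eq:partner} define $\calT$, and \eqref{eq:step}
gives $Y_f=Y_0$ for every $f$ as above.

Finally, let $x\neq0$, say with non-zero coordinate on $x_j$. We can choose $f$ as
above with $f(x)\neq0$: after setting $f(x_i)=1$ for $i\neq j$, at most two values
of $f(x_j)$ are forbidden. Hence $x'\in Y_0$. Thus the equations
\eqref{eq:partner} involve only $b|_{U\times Y_0}$, and we let $\calM$ be their set
of solutions among the forms on $U\times Y_0$. Its elements are non-degenerate by
\eqref{eq:partner}, and its dimension is $s^2-\binom{s+1}{2}=\binom s2$.
\end{proof}

\section{Affine subspaces of alternating forms with rank bounded below}

This section proves Theorem \ref{theo:min}. Let $\calS$ be an affine subspace of
$\calA^2(V)$, with translation vector space $S$, whose elements have rank at least
$2s$. We show that $\codim\calS\geq s^2$ by induction on $n$, for all $s$ at once.
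There is nothing to prove if $s=0$. Otherwise $n\geq2s>0$, and we apply Lemma
\ref{lemma:alternative} to $S$.

In case (a), identify $\calA^2(V/\F x)$ with the kernel of the map $b\mapsto bx$
from $\calA^2(V)$ to $x^\circ$; this preserves ranks. Since $Sx=x^\circ$, we have
$S+\calA^2(V/\F x)=\calA^2(V)$. Hence $\calS\cap\calA^2(V/\F x)$ is non-empty, and
its codimension in $\calA^2(V/\F x)$ equals $\codim\calS$. By induction, this
number is at least $s^2$.

In case (b), the restrictions to $H$ of the elements of $\calS$ form an affine
space $\calS_H$ with the same dimension as $\calS$. They have rank at least $2s-2$,
since only one row and one column have been deleted. As
$\dim\calA^2(V)-\dim\calA^2(H)=n-1$, induction gives
$$\codim\calS=(n-1)+\codim_{\calA^2(H)}\calS_H\geq(2s-1)+(s-1)^2=s^2.$$
This proves Theorem \ref{theo:min}.

\section{Affine subspaces of alternating forms with constant rank}
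\label{section:const}

We turn to Theorem \ref{theo:const}. The case $s=0$ is trivial, and for
$n\leq r+1$ the upper bound is that of Theorem \ref{theo:min}. So we assume that
$s>0$ and $p:=n-r\geq2$.

Let $\calS$ be an affine subspace of $\calA^2(V)$ with constant rank $r$ and
translation vector space $S$. Fix $b_0\in\calS$, and identify $V$ with
$\F^r\times\F^p$ so that the radical of $b_0$ is $\{0\}\times\F^p$. The matrices of
$b_0$ and of any $u\in S$ are then
$$\begin{bmatrix}K&0\\0&0\end{bmatrix}\quad\text{and}\quad
\begin{bmatrix}A(u)&B(u)\\-B(u)^T&D(u)\end{bmatrix},$$
with $K$ invertible. Set $X(u):=K^{-1}B(u)$. Lemma \ref{lemma:schur} gives
\begin{equation}\label{eq:identities}
\forall u\in S,\quad D(u)=0,\quad X(u)^TKX(u)=0,\quad X(u)^TA(u)X(u)=0.
\end{equation}
The forms in $b_0+\Ker X$ have rank $r$ and are zero outside the upper-left block,
so they make up an affine space of symplectic forms on $\F^r$. By Theorem
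\ref{theo:min},
\begin{equation}\label{eq:split}
\dim\calS=\dim\Ker X+\dim X(S)\leq s(s-1)+\dim X(S).
\end{equation}
By \eqref{eq:identities}, the columns of each $X(u)$ are pairwise $K$-orthogonal.
The next lemma then gives $\dim X(S)\leq ps$, whence $\dim\calS\leq s(n-s-1)$, which
proves Theorem \ref{theo:const}. It is lemma 12 of \cite{dSPalt}, with the two cases
of its proof merged.

\begin{lemma}\label{lemma:columns}
Let $(E,\omega)$ be a symplectic space of dimension $2s$, and let $p\geq2$. Let
$\calX$ be a linear subspace of $E^p$ in which every tuple has pairwise orthogonal
entries. Then $\dim\calX\leq ps$. If equality holds and $p\geq3$, then $\calX=L^p$
for some subspace $L$ with $L=L^\perp$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_p$ be the projections of $\calX$ on the factors, and choose $i$
with $d:=\dim C_i$ maximal. If $x,y\in\calX$ and $y_i=0$, then
$\omega(x_i,y_j)=\omega(x_i+y_i,x_j+y_j)-\omega(x_i,x_j)=0$ for all $j$. Hence
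$$\dim\calX\leq d+\sum_{j\neq i}\dim(C_j\cap C_i^\perp)
\leq d+(p-1)\min(d,2s-d)\leq ps.$$
For $p\geq3$, equality forces $d=s$ and $C_j=C_i^\perp$ for all $j\neq i$. Any index
can then serve as $i$, so $C_j=C_i^\perp=C_k$ whenever $i,j,k$ are distinct. Thus
all the $C_j$ equal one space $L=L^\perp$, and $\calX=L^p$ by comparing dimensions.
\end{proof}

\section{Affine subspaces with constant rank and greatest dimension}

To prove Theorem \ref{theo:max}, we keep the notation of Section
\ref{section:const} and assume that $p\geq3$ and $\dim\calS=s(n-s-1)$. By
\eqref{eq:split} and Lemma \ref{lemma:columns}, $X(S)=L^p$ for an $s$-dimensional
subspace $L$ of $\F^r$ that is totally singular for $K$. We write $X_i(u)$ for the
$i$-th column of $X(u)$.

\medskip
\noindent\textbf{Step 1: Finding a common totally singular subspace}\\
For $i\neq j$, put $S_{ij}:=\{u\in S : X_i(u)=X_j(u)=0\}$. Given $y,z\in L$, choose
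$v\in S$ with $X_i(v)=y$ and $X_j(v)=z$. For $u\in S_{ij}$, the $(i,j)$ entry of the
last identity in \eqref{eq:identities}, applied to $v$ and to $v+u$, gives
$y^TA(u)z=0$. But $S_{12}+S_{13}+S_{23}=S$, because this sum includes $\Ker X$ and
$X$ maps it onto $L^p$. Hence $y^TA(u)z=0$ for all $u\in S$. We also have
$y^TB(u)=y^TKX(u)=0$ and $D(u)=0$. Therefore, every form in $\calS$ vanishes on
$Y\times Y$, where $Y:=L\times\F^p$ has dimension $n-s$.

\medskip
\noindent\textbf{Step 2: Obtaining the reduced form}\\
Write $V=U\oplus Y$, and let $\calT$ be the space of restrictions to $U\times Y$ of
the forms $b\in\calS$. These restrictions have rank $s$, since
$2s=\rk b\leq s+\rk(b|_{U\times Y})$. Moreover $b$ is determined by its
restrictions to $U\times U$ and $U\times Y$, so
$$\dim\calT\geq\dim\calS-\binom s2=s(n-s)-\binom{s+1}{2}.$$
Let $Y_0$ and $\calM$ be given by Lemma \ref{lemma:rect}. Take a basis of $U$,
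followed by a basis of $Y$ that starts with one of $Y_0$, and view $\calM$ as a
space of matrices. In that basis $\calS$ is represented by an affine subspace of
$\widetilde{\calM}^{(n)}$, and hence by all of it, as the dimensions agree.

\medskip
\noindent\textbf{Step 3: Recovering $\calM$ from $\calS$}\\
Let $(e_1,\dots,e_n)$ be any basis in which $\calS$ is represented by a space
$\widetilde{\calM}^{(n)}$. Put $Y:=\Vect(e_{s+1},\dots,e_n)$ and
$Y_0:=\Vect(e_{s+1},\dots,e_r)$. The form with blocks $A,B,C$ has radical
$\{(0,-B^{-1}Cz,z)\mid z\in\F^p\}$. As $C$ is arbitrary, the non-zero vectors that
lie in the radical of some element of $\calS$ are exactly those of
$Y\setminus Y_0$. This set spans $Y$, and its complement in $Y$ is $Y_0$, so $Y$ and
$Y_0$ depend only on $\calS$. Now $\calM$ represents the set of forms that $\calS$
induces on $(V/Y)\times Y_0$. Its equivalence class therefore depends only on
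$\calS$, and Theorem \ref{theo:max} is proved.

\section{Comments and open questions}

It is asked in \cite{dSPalt} whether the cardinality assumptions can be removed.
Theorem \ref{theo:min} does so for rank bounded below. For constant rank, the
assumption $|\F|\geq s+2$ of Theorem \ref{theo:const} is necessary when $n=r+2$.

Indeed, let $\F=\{c_1,\dots,c_q\}$ with $q=|\F|\leq s+1$. Consider the
upper-triangular matrices $B\in\Mat_{s+1}(\F)$ with diagonal
$(t-c_1,\dots,t-c_q,1,\dots,1)$ for some $t\in\F$. (For $q=2$ and $s=1$, they form
the well-known exceptional space in Dieudonn\'e's theorem \cite{Dieudonne}.) Each
has exactly one zero on its diagonal, and so has rank $s$. The alternating matrices
$$\begin{bmatrix}A&B\\-B^T&0\end{bmatrix},\quad\text{with $A\in\Mata_{s+1}(\F)$,}$$
are singular and have rank at least $2\rk B$, so they all have rank $2s$. They form
an affine space of dimension $s(s+1)+1$, one more than the value in Theorem
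\ref{theo:const}.

We do not know the value of $d_r^=(V)$ in general when $|\F|\leq s+1$ and
$n\geq r+2$. Also, now that the bound $s(s-1)$ for symplectic forms holds over every
field, one may ask how much of the classification in \cite{dSPsymplectic} carries
over to small fields.

\end{document}
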